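\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theor}{Theorem}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\noindent\textit{Proof.} }{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Exact rates and optimal bandwidth ranges for conditional $U$--statistics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
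Dony and Mason showed that the random error of Stute's conditional $U$--statistic of order $m$ is $O((nh^m)^{-1/2})$ up to a logarithm, uniformly in the location, the bandwidth $h$ and a VC--type class of functions. We prove that the true order is $((|\log h|\vee\log\log n)/nh)^{1/2}$ for every $m$, and we find the bandwidths for which it holds. For bounded classes these are $h\geq c\log n/n$. Under a moment condition of order $p>2$ they are $h^{p+2m-2}\geq c\,n^{2-p}(\log n)^{-p}$. For each $p>1$, uniform consistency holds down to $h^{p+m-1}=c\,n^{1-p}$. Neither of the last two thresholds can be lowered by a factor tending to zero. We also obtain a law of the logarithm with the exact constant, uniformly in bandwidth.
\end{abstract}

\section{Introduction and statement of main results}

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be i.i.d.\ with law $P$ on $\R^d\times S$, where $S$ is a Polish space. We assume throughout that $X$ has a bounded density $f_X$. Fix a version $P_x$ of the conditional law of $Y$ given $X=x$, and put $P_{\bx}=P_{x_1}\otimes\dots\otimes P_{x_m}$ and $\bY=(Y_1,\dots,Y_m)$. For $g:S^m\to\R$ we wish to estimate
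\[
m_g(\bt)=P_{\bt}g=\E[g(\bY)\mid (X_1,\dots,X_m)=\bt],\qquad \bt\in(\R^d)^m .
\]
Given a kernel $K$, let $K_h(x)=h^{-1}K(x/h^{1/d})$. Thus $h$ is the volume of the smoothing window, and is the usual bandwidth when $d=1$. Let $I_n^m$ be the set of the $(n)_m=n!/(n-m)!$ tuples of $m$ distinct indices in $\{1,\dots,n\}$, and set
\[
U_n(g,h,\bt)=\frac1{(n)_m}\sum_{\mathbf i\in I_n^m}g(Y_{i_1},\dots,Y_{i_m})\prod_{j=1}^mK_h(t_j-X_{i_j}).
\]
The conditional $U$--statistic of Stute \cite{Stute} and its natural centering are
\[
\hat m_{n,g}(\bt,h)=\frac{U_n(g,h,\bt)}{U_n(1,h,\bt)},\qquad
\widehat\E\hat m_{n,g}(\bt,h)=\frac{\E U_n(g,h,\bt)}{\E U_n(1,h,\bt)},
\]
where a ratio with denominator zero is read as zero. For a class $\F$ of functions $g$, write
\[
\Delta_n(h)=\sup_{g\in\F}\sup_{\bt\in(\R^d)^m}|U_n(g,h,\bt)-\E U_n(g,h,\bt)|,\qquad
r_n(h)=\sqrt{\frac{|\log h|\vee\log\log n}{nh}} .
\]

For $m=1$, Einmahl and Mason \cite{EM05} obtained the almost sure rate $r_n(h)$ uniformly in $h\geq c\log n/n$ for bounded classes. They obtained it uniformly in $h\geq c(\log n/n)^{1-2/p}$ for classes whose envelope $F$ satisfies, with $p>2$,
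\begin{equation}\label{DM}
\sup_{\bx}P_{\bx}F^p<\infty .
\end{equation}
Exact constants for $m=1$ are due to Einmahl and Mason \cite{EM00} and, uniformly in bandwidth, to Varron and Van Keilegom \cite{VVK}. For general $m$ and $d=1$, Dony and Mason \cite{DM08} proved that
\begin{equation}\label{old}
\Delta_n(h)=O\big(h^{-(m-1)/2}r_n(h)\big)\quad\text{a.s.},
\end{equation}
uniformly in $h^m\geq c\log n/n$ and in $h^m\geq c(\log n/n)^{1-2/p}$ respectively. Their approach has been carried over to other settings, such as functional data \cite{BN}, and the effective sample size $nh^m$ appears again in the concentration bounds of Derumigny \cite{Der}. On the other hand, Stute's pointwise central limit theorem has the norming $\sqrt{nh}$. Lu, Kolar and Liu \cite{LKL} obtained uniform in bandwidth bounds with effective sample size $nh$ for the conditional Kendall's tau, where $m=2$, $g$ is bounded and $t_1=t_2$. Related maximal inequalities for $U$--processes are given by Chen and Kato \cite{CK}.

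This suggests that the theorem of Einmahl and Mason might hold unchanged for all $m$. We show that it does for bounded classes. Under (\ref{DM}) their rate carries over but their range of bandwidths does not, and we determine the correct range.

\medskip
A class $\F$ is \emph{pointwise measurable} if each of its members is a pointwise limit of a sequence from a fixed countable subclass. It is of \emph{VC--type} with envelope $F$ if $F$ is finite and measurable, $|g|\leq F$ for all $g\in\F$, and there are characteristics $A_0,v_0$ such that the covering numbers satisfy
\[
\mathcal N\big(\F,L_2(Q),\eps\|F\|_{L_2(Q)}\big)\leq(A_0/\eps)^{v_0},\qquad0<\eps\leq1,
\]
for all probability measures $Q$ with $0<\|F\|_{L_2(Q)}<\infty$. Our standing assumptions are those of \cite{DM08}:
\begin{itemize}
\item[$(F)$] $\F$ is pointwise measurable and of VC--type with envelope $F$.
\item[$(K.i)$] $K$ vanishes outside $[-1/2,1/2]^d$, $|K|\leq\kappa<\infty$ and $\int K=1$.
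\item[$(K.ii)$] $\K=\{hK_h(t-\cdot):h>0,\,t\in\R^d\}$ is pointwise measurable and of VC--type with envelope $\kappa$.
\end{itemize}
For unbounded classes we allow any $p>1$, and we assume only that
\begin{equation}\label{Mp}
\E F^p(\bY)<\infty\quad\text{and}\quad\mu:=\sup_{\bx}P_{\bx}F^{p\wedge2}<\infty .
\end{equation}
This follows from (\ref{DM}). Put
\[
\sigma=\sup_{g\in\F}\sup_{\bx}\big(P_{\bx}|g|^{p\wedge2}\big)^{1/(p\wedge2)},
\]
taking $p=2$ for bounded classes, and let $c_0=216(m+2)$. Below, $C_0$ is a constant that depends only on $m,d,\kappa,\|f_X\|_\infty$ and $p$.

\begin{theo}\label{T1}
Suppose that $F\leq M<\infty$, and let $a_n=\log n/n$. With probability one, for all large $n$,
\begin{equation}\label{b1}
\Delta_n(h)\leq C_0\big(\sigma r_n(h)+Mr_n^2(h)\big),\qquad c_0a_n\leq h\leq1 .
\end{equation}
Moreover, for every $c>0$ there is a finite constant $C(c)$ such that
\[
\limsup_{n\to\infty}\sup_{ca_n\leq h\leq1}\frac{\Delta_n(h)}{r_n(h)}\leq C(c)\quad\text{a.s.}
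\]
\end{theo}

For unbounded classes a second term appears. Define
\[
\rho_n(h)=\big(n^{p-1}h^{p+m-1}\big)^{-1/p},\qquad
a_n'=\big(n^{p-2}(\log n)^p\big)^{-\frac1{p+2m-2}},\qquad
a_n''=n^{-\frac{p-1}{p+m-1}} .
\]

\begin{theo}\label{T2}
Suppose that (\ref{Mp}) holds for some $p>1$, and let $\eps>0$. With probability one, for all large $n$,
\begin{equation}\label{u1}
\Delta_n(h)\leq C_0\sigma r_n(h)+\eps\rho_n(h),\qquad c_0a_n\leq h\leq1 .
\end{equation}
Consequently, for every $c>0$,
\begin{equation}\label{u2}
\lim_{n\to\infty}\sup_{ca_n''\leq h\leq1}\Delta_n(h)=0\quad\text{a.s.},
\end{equation}
and, if $p>2$,
\begin{equation}\label{u3}
\limsup_{n\to\infty}\sup_{ca_n'\leq h\leq1}\frac{\Delta_n(h)}{r_n(h)}\leq C_0\sigma\quad\text{a.s.}
\end{equation}
\end{theo}

These theorems remove the factor $h^{-(m-1)/2}$ from (\ref{old}). They also enlarge its range, since $p+2m-2\leq pm$. For instance, when $m=2$ and $p=4$, (\ref{old}) requires $h\geq c(\log n/n)^{1/4}$, whereas $a_n'=n^{-1/3}(\log n)^{-2/3}$ and $a_n''=n^{-3/5}$. Even for $m=1$, $a_n'$ is smaller than the lower endpoint in \cite{EM05}, by a factor $(\log n)^{2-2/p}$.

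Some common functions, such as $g(y_1,y_2)=(y_1-y_2)^2/2$, have an additive envelope. For these the range does not depend on $m$ either.

\begin{prop}\label{P1}
Suppose that $F(\by)=\sum_{j=1}^mF_0(y_j)$, where $F_0\geq0$ and $\sup_xP_xF_0^p<\infty$ for some $p>2$. Then (\ref{u3}) holds with $a_n'$ replaced by $n^{2/p-1}/\log n$.
\end{prop}

We turn to the estimator. Let $I$ and $J$ be nondegenerate compact cubes in $\R^d$, with $I$ in the interior of $J$. Put $\widetilde f(\bt)=\prod_jf_X(t_j)$ and
\[
R_n(h)=\sup_{g\in\F}\sup_{\bt\in I^m}|\hat m_{n,g}(\bt,h)-\widehat\E\hat m_{n,g}(\bt,h)| .
\]
By the \emph{three cases} we mean the settings of Theorem \ref{T1}, of Theorem \ref{T2} with $p>2$, and of Proposition \ref{P1}. In these cases $a_n^*$ stands for $a_n$, $a_n'$ and $n^{2/p-1}/\log n$ respectively.

\begin{theo}\label{T3}
Let $f_X$ be continuous and positive on $J$, and let $b_n\to0$.

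(i) In each of the three cases there is a finite constant $C$ such that
\[
\limsup_{n\to\infty}\sup_{ca_n^*\leq h\leq b_n}\frac{R_n(h)}{r_n(h)}\leq C\quad\text{a.s.}
\]
Here $c$ is sufficiently large in the bounded case, and $c>0$ is arbitrary in the other two.

(ii) If (\ref{Mp}) holds for some $p>1$ and $\{m_g\widetilde f:g\in\F\}$ is uniformly equicontinuous on $J^m$, then for every $c>0$,
\[
\sup_{ca_n''\leq h\leq b_n}\sup_{g\in\F}\sup_{\bt\in I^m}|\hat m_{n,g}(\bt,h)-m_g(\bt)|\longrightarrow0\quad\text{a.s.}
\]
\end{theo}

One cannot expect to go below the order $a_n$, because then some windows contain no observations. The next result shows that $a_n'$ and $a_n''$ are optimal as well, and that $\eps$ in (\ref{u1}) cannot be replaced by any prescribed null sequence. This is so for every kernel, for a single function $g$, and under the stronger assumption (\ref{DM}).

\begin{theo}\label{T4}
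Let $m,d\geq1$, $p>1$ and $I=[1/4,3/4]^d$. Let $h_n\to0$ with $nh_n\to\infty$, and let $\eps_n>0$ with $\liminf\eps_n=0$. There exist a random vector $(X,Y)$ with a density on $\R^d\times\R$ and a function $g$ with the following properties: $X$ is uniform on $[0,1]^d$, $x\mapsto P_x$ is continuous in total variation, $F=|g|$ satisfies (\ref{DM}), $m_g\equiv0$, and almost surely
\[
\limsup_{n\to\infty}\sup_{\bt\in I^m}\frac{|U_n(g,h_n,\bt)|}{\eps_n\rho_n(h_n)}
=\limsup_{n\to\infty}\sup_{\bt\in I^m}\frac{|\hat m_{n,g}(\bt,h_n)|}{\eps_n\rho_n(h_n)}=\infty .
\]
In particular, the rate $r_n(h_n)$ can fail whenever $p>2$ and $\liminf h_n/a_n'=0$, and strong uniform consistency can fail whenever $\liminf h_n/a_n''=0$.
\end{theo}

Our last result shows that the rate $r_n(h)$ is attained, and identifies the constant. Let $g_{j,\bt}(y)$ be obtained from $g(\by)$ by setting $y_j=y$ and integrating each other coordinate $y_k$ against $P_{t_k}$. Define
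\[
\Lambda(g,\bt)=\|K\|_2\sum_{j=1}^m\sqrt{\frac{\mathrm{Var}(g_{j,\bt}(Y)\mid X=t_j)}{f_X(t_j)}},\qquad
\Lambda=\sup_{g\in\F}\sup_{\bt\in I^m}\Lambda(g,\bt).
\]

\begin{theo}\label{T5}
Consider any of the three cases. Suppose that on $J$ the density $f_X$ is continuous and positive and $x\mapsto P_x$ is continuous in total variation, and that
\begin{equation}\label{UI}
\lim_{u\to\infty}\sup_{\bx\in J^m}P_{\bx}(F^2\I\{F>u\})=0 .
\end{equation}
Let $ca_n^*\leq\widetilde a_n\leq b_n<1$ for some $c>0$, where $n\widetilde a_n/\log n\to\infty$ and $|\log b_n|/\log\log n\to\infty$. Then
\[
\lim_{n\to\infty}\sup_{\widetilde a_n\leq h\leq b_n}\left|\sqrt{\frac{nh}{2|\log h|}}\,R_n(h)-\Lambda\right|=0\quad\text{a.s.}
\]
\end{theo}

Condition (\ref{UI}) is automatic for bounded classes and under (\ref{DM}) with $p>2$. By Scheff\'e's lemma, $P_x$ is continuous in total variation on $J$ if $(X,Y)$ has a joint density that is continuous in $x$. Note that $\Lambda(g,\bt)$ adds $m$ standard deviations, whereas the central limit theorem at distinct points $t_1,\dots,t_m$ adds the variances. The reason is that the supremum selects an extreme window in each coordinate separately.

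The optimality in Theorem \ref{T4} refers to the class of all models with the given moments. Particular models may allow smaller bandwidths, as Proposition \ref{P1} shows. We do not identify the constant when $|\log h|=O(\log\log n)$.

\medskip
The dyadic blocking in $n$ and $h$ used below is that of \cite{EM05,DM08}, but we do not use the Hoeffding decomposition. We first discard all observations outside a set of probability of order $h$ that carries the windows. What remains is an ordinary $U$--process based on about $nh$ observations. We apply Hoeffding's averaging device \cite{Hoef} and the classical reverse martingale property only to this process. The two--level truncation in Section 4 is in the spirit of the Fuk--Nagaev inequality; see Einmahl and Li \cite{EL}.

\section{Preliminaries for the proofs of the theorems}

By dominated convergence, the suprema in Section 1 do not change when $\F$ is replaced by its countable approximating subclass. So we take $\F$ countable. If $\sigma=0$, then $\Delta_n\equiv0$ a.s., so we assume $\sigma>0$.

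The letter $C$ denotes constants that depend only on $m,d,\kappa,\|f_X\|_\infty$ and $p$. Constants $C'$ may also depend on the model, on $\F$, $K$, and on fixed parameters such as $\eps$. We write $\|\cdot\|_{\HH}$ for the supremum of the absolute value over a class $\HH$. For a function $G$ of $m$ variables, not necessarily symmetric, $U_\nu(G)$ is its average over all $m$--tuples of distinct observations among the first $\nu$.

\begin{lem}\label{L1}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $Q$. Let $\HH$ be a pointwise measurable VC--type class of functions of $m$ variables, with envelope $H\leq b$ and with $\|Q^mG^2\|_{\HH}\leq\tau^2$. For an integer $r\geq1$ put
\[
D=r\sup_{\nu\geq mr}\|U_\nu(G)-Q^mG\|_{\HH},\qquad\beta=C_1(rQ^mH^2)^{1/2},\qquad v=r\tau^2+4b\beta,
\]
where $C_1$ is the constant of Theorem \ref{A1}. Then for all $z,x>0$,
\begin{align}
\PP\{D>\beta+\sqrt{2vz}+bz\}&\leq e^{-z},\label{bern}\\
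\PP\{D>\beta+x\}&\leq\big(v/(2bx)\big)^{x/(4b)}.\label{benn}
\end{align}
For $m=1$ the same bounds hold for $D=\max_{\nu\leq r}\|\sum_{i\leq\nu}(G(\xi_i)-QG)\|_{\HH}$.
\end{lem}

\begin{proof}
Let $S(G)=\sum_{i=1}^r\{G(\xi_{(i-1)m+1},\dots,\xi_{im})-Q^mG\}$, a sum of $r$ i.i.d.\ terms. Its average over all permutations of $\xi_1,\dots,\xi_{mr}$ is $r(U_{mr}(G)-Q^mG)$. Jensen's inequality and Theorems \ref{A1} and \ref{A2} give, for $\lambda>0$,
\[
\E e^{\lambda r\|U_{mr}(G)-Q^mG\|_{\HH}}\leq\E e^{\lambda\|S(G)\|_{\HH}}
\leq\exp\Big\{\lambda\beta+\frac v{4b^2}(e^{2b\lambda}-1-2b\lambda)\Big\}.
\]
Each $(U_\nu(G))_{\nu\geq m}$ is a reverse martingale for the $\sigma$--fields of events invariant under permutations of the first $\nu$ observations. So $\|U_\nu(G)-Q^mG\|_{\HH}$ is a reverse submartingale. Applying Doob's inequality and optimizing in $\lambda$, we get
\[
\PP\{D>\beta+x\}\leq\exp\Big\{-\frac v{4b^2}\Phi\Big(\frac{2bx}v\Big)\Big\},\qquad\Phi(y)=(1+y)\log(1+y)-y .
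\]
The elementary bounds $\Phi(\sqrt{2y}+y/3)\geq y$ and $\Phi(y)\geq\frac y2\log(1+y)$ give (\ref{bern}) and (\ref{benn}). For the last assertion use Doob's inequality for the forward submartingale.
\end{proof}

\noindent\textbf{Blocks.} For integers $\ell\geq3$ and $j\geq0$ put
\[
s=2^{-j},\qquad N=2^\ell s,\qquad L=j+\log\ell,\qquad z=(m+2)L .
\]
The \emph{block} $(\ell,j)$ is the set of pairs $(n,h)$ with $2^\ell\leq n<2^{\ell+1}$ and $s/2<h\leq s$. We consider only blocks with $N\geq72(m+2)\ell$. They cover the range $c_0a_n\leq h\leq1$ for large $n$, and they satisfy $j\leq\ell$ and $z\leq N/36$. On each of them $r_n(h)$ and $\sqrt{L/N}$ agree up to absolute constant factors. Note that
\begin{equation}\label{sum}
\sum_{\ell,j}s^{-m}e^{-z}\leq\sum_{\ell,j}e^{-2j}\ell^{-3}<\infty .
\end{equation}
In Sections 2--4, \emph{eventually} means: almost surely, for all large $\ell$, simultaneously for all these $j$ and all $(n,h)$ in the block $(\ell,j)$.

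\medskip
\noindent\textbf{Cells and boxes.} For each $s$ we partition $\R^d$ into \emph{cells} $A$ with
\[
s\leq\PP\{X\in A\}\leq(2+\|f_X\|_\infty)s .
\]
If $s=1$, take a single cell. Otherwise, enumerate the half--open grid cubes of volume $s$ and collect them successively into groups, closing a group as soon as its probability reaches $s$. Only finitely many groups are closed. The remaining cubes have total probability at most $s$, and we add them to the last group.

A \emph{box} is a product $\bA=A_1\times\dots\times A_m$ of cells, so there are at most $s^{-m}$ boxes. A \emph{window} $t+h^{1/d}[-1/2,1/2]^d$ with $h\leq s$ meets at most $2^d$ cells.

Given a block and a box, let $B=A_1\cup\dots\cup A_m$ and $q=\PP\{X\in B\}$, so that $s\leq q\leq Cs$. The successive observations $(X_i,Y_i)$ with $X_i\in B$ form an i.i.d.\ sequence with law $Q=P(\cdot\mid X\in B)$. Denote its $U$--statistics by $U_\nu^B$. For a nonnegative function $\phi$ of $\by$ we have
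\begin{equation}\label{Q}
Q^m(\phi\I_{\bA})\leq\sup_{\bx}P_{\bx}\phi,\qquad\sum_{\bA}Q^m(\phi\I_{\bA})\leq s^{-m}\E\phi(\bY),
\end{equation}
where $Q$ varies with $\bA$ in the sum.

Let $E\subset S^m$ be measurable, and let $\Delta_n^E(h)$ be $\Delta_n(h)$ with each $g$ replaced by $g\I_E$. The class
\[
\HH(\bA,E)=\Big\{g(\by)\I_E(\by)\I_{\bA}(\bx)\prod_{i=1}^mk_i(x_i):g\in\F,\ k_1,\dots,k_m\in\K\Big\}
\]
is pointwise measurable and of VC--type with envelope $\kappa^mF\I_E\I_{\bA}$. Its characteristics do not depend on $\bA$ or $E$. Indeed, such products of VC--type classes are of VC--type \cite[Lemma A.1]{EM00}, and multiplying a class and its envelope by an indicator amounts to conditioning the measure in the covering bound. With $r=\lfloor N/(2m)\rfloor\geq N/(4m)$, put
\[
D(\bA,E)=r\sup_{\nu\geq mr}\|U^B_\nu(G)-Q^mG\|_{\HH(\bA,E)} .
\]

\begin{lem}\label{L2}
Eventually, every window of volume $h$ contains at most $Cnh$ of the points $X_1,\dots,X_n$, and for every measurable $E$,
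\begin{equation}\label{loc}
\Delta_n^E(h)\leq C\Big(\frac1N\max_{\bA}D(\bA,E)+\sigma\sqrt{L/N}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\nu_n=\#\{i\leq n:X_i\in B\}$. By the maximal form of Bernstein's inequality,
\[
\PP\Big\{\max_{n\leq2^{\ell+1}}|\nu_n-nq|>2\sqrt{2^\ell qz}+z\Big\}\leq2e^{-z}.
\]
By (\ref{sum}) and the Borel--Cantelli lemma, eventually we have for all boxes
\begin{equation}\label{count}
\Big|\frac{\nu_n}{nq}-1\Big|\leq3\sqrt{z/N}\leq\frac12 .
\end{equation}
Taking $A_1=\dots=A_m$ proves the first assertion.

It also follows that $\nu_n\geq N/2\geq mr$, and that
\[
\theta_n:=\frac{(\nu_n)_m}{(n)_mq^m}=\prod_{i=0}^{m-1}\frac{\nu_n-i}{(n-i)q}
\]
satisfies $|\theta_n-1|\leq C\sqrt{L/N}\leq C$. A function $G\in\HH(\bA,E)$ vanishes unless all of $x_1,\dots,x_m$ lie in $B$. Therefore
\[
U_n(G)-P^mG=q^m\big\{\theta_n(U^B_{\nu_n}(G)-Q^mG)+(\theta_n-1)Q^mG\big\},
\]
and $|Q^mG|\leq\kappa^m\sigma$ by (\ref{Q}). Finally, $h^mg(\by)\I_E(\by)\prod_iK_h(t_i-x_i)$ is a sum of at most $2^{dm}$ such functions $G$, one for each box meeting the product of the windows. Since $q/h\leq C$, we obtain (\ref{loc}).
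\end{proof}

\section{Proof of Theorem \ref{T1}: the bounded case}

We allow the bound on the functions to vary with the block, as this will be needed in Section 4.

\begin{lem}\label{L3}
Assume (\ref{Mp}) with $p\geq2$. For each block let $M_{\ell,j}>0$ and $E=\{F\leq M_{\ell,j}\}$. Then eventually
\[
\Delta_n^E(h)\leq C\big(\sigma\sqrt{L/N}+M_{\ell,j}L/N\big).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{L1} to $\HH(\bA,E)$ with $b=\kappa^mM_{\ell,j}$ and $\tau=\kappa^m\sigma$. By (\ref{Q}), $\beta\leq C_1\kappa^m\sqrt{\mu N}$. Since $L\geq\log\ell$, this is at most $\sigma\sqrt{NL}$ for large $\ell$. Moreover,
\[
\sqrt{2vz}\leq\tau\sqrt{2Nz}+\sqrt{8b\beta z}\leq\tau\sqrt{2Nz}+\beta+2bz .
\]
So (\ref{bern}) gives $\PP\{D(\bA,E)>C(\sigma\sqrt{NL}+M_{\ell,j}L)\}\leq e^{-z}$ for large $\ell$. Now use (\ref{sum}), the Borel--Cantelli lemma and Lemma \ref{L2}.
\end{proof}

The choice $M_{\ell,j}=M$ proves (\ref{b1}). For $h\geq c_0a_n$ we have $r_n^2(h)\leq1/c_0$, so the second assertion of Theorem \ref{T1} follows when $c\geq c_0$.

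Suppose now that $ca_n\leq h<c_0a_n$. Each window of volume $h$ lies in one of volume $c_0a_n$. By Lemma \ref{L2}, almost surely for large $n$ it contains at most $C\log n$ sample points. Hence
\[
\Delta_n(h)\leq M\kappa^m\Big(\frac{(C\log n)^m}{(n)_mh^m}+\|f_X\|_\infty^m\Big)\leq C' .
\]
On this range $r_n^2(h)\geq1/(2c_0)$ for large $n$. This completes the proof.

\section{Proof of Theorem \ref{T2}: the unbounded case}

Fix $0<\eps<1$. On the block $(\ell,j)$ we truncate at a multiple of
\[
T=(Ns^{-m})^{1/p}=\big(2^\ell s^{1-m}\big)^{1/p}\geq2^{\ell/p}.
\]
For $m\geq2$ this level depends on the bandwidth, unlike the one in \cite{DM08}. On the block we have $T/N\leq C\rho_n(h)$. We partition $S^m$ into three sets. If $p\geq2$, let
\[
\Gamma=\eps(T+\sqrt{NL}),\qquad E_1=\{F\leq\Gamma/L\},\qquad E_2=\{\Gamma/L<F\leq\eps T\}.
\]
If $1<p<2$, let
\[
\Gamma=\eps T,\qquad E_1=\emptyset,\qquad E_2=\{F\leq\eps T\}.
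\]
In both cases $E_3$ is the complement of $E_1\cup E_2$. Then $E_3\subset\{F>\eps T\}$ and $\Delta_n\leq\Delta_n^{E_1}+\Delta_n^{E_2}+\Delta_n^{E_3}$.

\subsection{Truncated part}

We shall show that eventually
\begin{equation}\label{trunc}
\Delta_n^{E_1}(h)+\Delta_n^{E_2}(h)\leq C\big(\sigma\sqrt{L/N}+\Gamma/N\big).
\end{equation}
For $E_1$ this is Lemma \ref{L3}. For $E_2$ that lemma would lose a factor $L$, and we use (\ref{benn}) instead.

\begin{lem}\label{L4}
For each block let $\Gamma>0$ be any number, let $E\subset\{F\leq\Gamma\}$ be measurable, and put
\[
u_{\bA}=N\Gamma^{-2}Q^m(F^2\I_E\I_{\bA}).
\]
If $\sum_{\ell,j}\sum_{\bA}u_{\bA}^k<\infty$ for some $k\geq1$, then eventually $\Delta_n^E(h)\leq C(\sigma\sqrt{L/N}+k\Gamma/N)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{L1} with $b=\kappa^m\Gamma$ and $\tau^2=Q^mH^2$, where $H=\kappa^mF\I_E\I_{\bA}$. Then
\[
\beta\leq C_1b\sqrt{u_{\bA}},\qquad v\leq b^2(u_{\bA}+4C_1\sqrt{u_{\bA}}).
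\]
The hypothesis implies that $\max_{j,\bA}u_{\bA}\to0$ as $\ell\to\infty$. So for large $\ell$ we have $\beta\leq b$ and $v\leq C'b^2\sqrt{u_{\bA}}$. With $x=8kb$, (\ref{benn}) yields
\[
\PP\{D(\bA,E)>(8k+1)b\}\leq C'u_{\bA}^k .
\]
The Borel--Cantelli lemma and Lemma \ref{L2} finish the proof.
\end{proof}

We check the hypothesis for $E=E_2$. For $w>p$ let
\[
\phi_w(T)=T^{p-w}\,\E[F^w(\bY)\I\{F(\bY)\leq T\}].
\]
For fixed $j$, the levels $T$ form a geometric sequence in $\ell$ with ratio $2^{1/p}$. Summing under the expectation gives
\begin{equation}\label{geom}
\sup_j\sum_\ell\phi_w(T)\leq\frac{\E F^p(\bY)}{1-2^{1-w/p}}<\infty .
\end{equation}

Let first $p\geq2$. The first bound in (\ref{Q}) and $\Gamma\geq\eps\sqrt{NL}$ give $u_{\bA}\leq\mu/(\eps^2L)$. On $E_2$ we have $F^2\leq(L/\Gamma)^pF^{p+2}$ and $F\leq T$. So the second bound in (\ref{Q}), with $Ns^{-m}=T^p$ and $\Gamma\geq\eps T$, gives
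\[
\sum_{\bA}u_{\bA}\leq\frac{T^pL^p}{\Gamma^{p+2}}\,\E[F^{p+2}(\bY)\I\{F(\bY)\leq T\}]\leq\eps^{-p-2}L^p\phi_{p+2}(T).
\]
Since $L\geq j+1$, it follows that
\[
\sum_{\bA}u_{\bA}^{p+3}\leq\big(\max_{\bA}u_{\bA}\big)^{p+2}\sum_{\bA}u_{\bA}\leq\frac{C'\phi_{p+2}(T)}{(j+1)^2}.
\]
By (\ref{geom}) this is summable over $(\ell,j)$.

Next let $1<p<2$. The two bounds in (\ref{Q}) give
\[
u_{\bA}\leq\eps^{-2}\mu NT^{-p}=\eps^{-2}\mu s^m,\qquad\sum_{\bA}u_{\bA}\leq\eps^{-2}\phi_2(T).
\]
Thus $\sum_{\bA}u_{\bA}^2\leq C'2^{-jm}\phi_2(T)$, which is again summable. Lemma \ref{L4}, with $k=p+3$ or $k=2$, proves (\ref{trunc}).

\subsection{Remainder part}

Bounding each factor $K_h$ by $\kappa/h$, we get
\begin{align*}
\Delta_n^{E_3}(h)&\leq\kappa^mh^{-m}(U_n+P^m)(F\I\{F>\eps T\})\\
&\leq C\eps^{1-p}s^{-m}T^{1-p}\,(U_n+P^m)\big(F^p\I\{F>\eps2^{\ell/p}\}\big).
\end{align*}
By the strong law for $U$--statistics with integrable kernel (see \cite{dlPG}), the upper limit of the last factor is a.s.\ at most $2P^m(F^p\I\{F>u\})$ for every integer $u$. So this factor tends to zero a.s., and it does not depend on $j$ or $h$. Since $s^{-m}T^{1-p}=T/N$, eventually $\Delta_n^{E_3}(h)\leq\eps T/N$.

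Together with (\ref{trunc}), this shows that eventually
\[
\Delta_n(h)\leq C(\sigma+\eps)r_n(h)+C\eps\rho_n(h).
\]
As $C$ does not depend on $\eps$, and $\eps$ can be taken arbitrarily small, (\ref{u1}) follows.

On the range $ca_n''\leq h\leq1$, the function $\rho_n(h)$ is bounded uniformly in $n$, and $r_n(h)\to0$ uniformly. This gives (\ref{u2}). For (\ref{u3}), observe that
\begin{equation}\label{ratio}
\big(r_n(h)/\rho_n(h)\big)^{2p}=n^{p-2}h^{p+2m-2}(|\log h|\vee\log\log n)^p .
\end{equation}
If $ca_n'\leq h\leq\sqrt{a_n'}$, then $|\log h|$ is of order $\log n$, so (\ref{ratio}) is bounded away from zero. If $h>\sqrt{a_n'}$, it tends to infinity uniformly. Hence $\rho_n(h)\leq C'r_n(h)$ for $ca_n'\leq h\leq1$, with $C'$ independent of $\eps$. Letting $\eps\downarrow0$ in (\ref{u1}) gives (\ref{u3}).

\subsection{Additive envelopes: proof of Proposition \ref{P1}}

We need only the blocks that meet the range $h\geq cn^{2/p-1}/\log n$. For some $c'>0$ these satisfy
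\[
N\geq c'2^{2\ell/p}/\ell\quad\text{and}\quad NL\geq c'2^{2\ell/p}.
\]
For the second inequality, note that either $j\geq(1-2/p)\ell$ or $N\geq2^{2\ell/p}$. We now take
\[
\Gamma=\sigma\sqrt{NL},\qquad E_1=\{F\leq\Gamma/L\},\qquad E_2=\{\Gamma/L<F\leq\Gamma\},\qquad E_3=\{F>\Gamma\}.
\]
Lemma \ref{L3} bounds $\Delta_n^{E_1}(h)$ by $C\sigma\sqrt{L/N}$. Since $F$ satisfies (\ref{DM}), for $E_2$ we have
\[
u_{\bA}\leq C'N\Gamma^{-2}(\Gamma/L)^{2-p}\leq C'N^{1-p/2}L^{p/2-2}\leq C'2^{-\delta\ell},
\]
where $\delta\in(0,1)$ depends only on $p$. For each $\ell$ there are at most $(\ell+1)2^{\ell m}$ pairs $(j,\bA)$. So Lemma \ref{L4} applies with $k=(m+1)/\delta$, taking $E=\emptyset$ on the other blocks. It gives the same bound for $\Delta_n^{E_2}(h)$.

Finally, $\E F_0^p(Y)<\infty$ implies that $\max_{i\leq2^{\ell+1}}F_0(Y_i)=o(2^{\ell/p})$ a.s. So eventually no tuple from the sample lies in $E_3$. Only the expectation then contributes to $\Delta_n^{E_3}(h)$, and it is at most $C'\Gamma^{1-p}=o(\sqrt{L/N})$. This proves the proposition.

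\section{Proof of Theorem \ref{T3}: rates and consistency of the estimator}

Write $\bar U_n=U_n-\E U_n$. Then
\begin{equation}\label{id}
\hat m_{n,g}(\bt,h)-\widehat\E\hat m_{n,g}(\bt,h)
=\frac{\bar U_n(g,h,\bt)-\widehat\E\hat m_{n,g}(\bt,h)\,\bar U_n(1,h,\bt)}{U_n(1,h,\bt)}
\end{equation}
whenever the denominators are nonzero, and
\begin{equation}\label{conv}
\E U_n(g,h,\bt)=\int(m_g\widetilde f)(\bt-h^{1/d}\mathbf u)\prod_{j=1}^mK(u_j)\,d\mathbf u .
\end{equation}
By (\ref{conv}), $|\E U_n(g,h,\bt)|\leq C\sigma$, and $\E U_n(1,h,\bt)\to\widetilde f(\bt)$ uniformly in $\bt\in I^m$ and $h\leq b_n$.

Apply (\ref{b1}) to the class $\{1\}$, noting that $r_n^2(h)\leq1/c$ for $h\geq ca_n$ and large $n$. If $c$ is large, we find that almost surely $U_n(1,h,\bt)\geq\frac12\min_{I^m}\widetilde f$ for all large $n$, all $ca_n\leq h\leq b_n$ and all $\bt\in I^m$. Then (\ref{id}) gives
\begin{equation}\label{Rn}
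R_n(h)\leq C_2\big(\Delta_n(h)+\sigma r_n(h)\big),\qquad ca_n\leq h\leq b_n,
\end{equation}
with a constant $C_2$ that does not depend on $\F$.

Part (i) now follows from Theorem \ref{T1}, (\ref{u3}) and Proposition \ref{P1}. In part (ii), (\ref{Rn}) and (\ref{u2}) show that $R_n(h)\to0$ uniformly. Equicontinuity, (\ref{conv}) and $|m_g|\leq\sigma$ show that $\widehat\E\hat m_{n,g}(\bt,h)\to m_g(\bt)$ uniformly, as in \cite{DM08}. This proves (ii).

\section{Proof of Theorem \ref{T4}: optimality of the bandwidth ranges}

In our example a rare observation specifies $m-1$ locations. The function $g$ is large when this observation is combined with observations lying near those locations. For fixed $\bx$ such a match has probability of order $h^{m-1}$. So (\ref{DM}) permits values of order $(nh^{1-m})^{1/p}$, and the supremum over $\bt$ finds the locations.

\medskip
\noindent\textbf{The model.} Let $\pi_k=2^{-k-1}$ for $k\geq1$. Choose $n_1<n_2<\cdots$ such that, with $s_k=h_{n_k}$,
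\[
n_k\geq2^{k+1},\qquad\eps_{n_k}\leq\pi_k^m/k,\qquad n_ks_k\pi_k^{2m}\geq k,
\]
and put $s_0=1$. Take the following independent random variables:
\begin{itemize}
\item $X$, uniform on $[0,1]^d$, and $\xi$, uniform on $[-1/2,1/2]^d$;
\item $V^2,\dots,V^m$, uniform on $I$, and a symmetric random sign $\eta$;
\item an integer label $Z$ with $\PP\{Z=k\}=\pi_k$ and $\PP\{Z=-k\}=1/n_k$ for $k\geq1$, the remaining mass being at $0$.
\end{itemize}
Let $W=X+s_{|Z|}^{1/d}\xi$ and $Y=(Z,\eta,V^2,\dots,V^m,W)$.

The laws $P_x$ are continuous in total variation, by the continuity of translation in $L_1$ and dominated convergence. They are all absolutely continuous with respect to one nonatomic Borel probability measure. By the isomorphism theorem \cite[Theorem 17.41]{Kec}, a Borel isomorphism carries this measure to Lebesgue measure on $[0,1]$. So $Y$ can be recoded as a real random variable in such a way that $(X,Y)$ has a density. We keep the original coordinates.

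Put $B_k=2^{-k}(n_ks_k^{1-m})^{1/p}$ and
\[
g(\by)=\eta_1\sum_{k\geq1}B_k\I\{z_1=-k\}\prod_{j=2}^m\I\big\{z_j=k,\ |w_j-v_1^j|_\infty\leq s_k^{1/d}\big\}.
\]
Integrating first over $V_1^2,\dots,V_1^m$, we obtain for every $\bx$
\[
P_{\bx}|g|^p\leq\sum_kB_k^pn_k^{-1}(4^ds_k)^{m-1}=4^{d(m-1)}\sum_k2^{-kp}.
\]
So (\ref{DM}) holds. The sign $\eta_1$ makes $m_g$ and $\E U_n(g,h,\bt)$ vanish.

\medskip
\noindent\textbf{The lower bound.} Let $k$ be large, and write $n=n_k$ and $h=s_k$. With probability $(1-1/n)^{n-1}3^{-d}\geq3^{-d-1}$, there is exactly one $i\leq n$ with $Z_i=-k$, and $X_i\in[1/3,2/3]^d$ for this $i$. Condition on this event and on $i,X_i,V_i^2,\dots,V_i^m$. The other $n-1$ observations are then i.i.d., with the law of $(X,Y)$ given $Z\neq-k$.

By $(K.i)$ there is $u_0\in[-1/2,1/2]^d$ with $K(u_0)\geq1$. Let
\[
\bt=(X_i+h^{1/d}u_0,V_i^2,\dots,V_i^m)\in I^m .
\]
If $j\geq2$, $Z_l=k$ and $K_h(t_j-X_l)\neq0$, then automatically $|W_l-V_i^j|_\infty\leq h^{1/d}$. So the terms of $U_n(g,h,\bt)$ with first index $i$ add up to
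\begin{equation}\label{big}
\eta_i\frac{B_kK(u_0)}{nh}\,U'=\eta_i2^{-k}K(u_0)\rho_n(h)\,U'.
\end{equation}
Here $U'$ is the $U$--statistic of the other observations with kernel $\prod_{j=2}^m\I\{z_j=k\}K_h(t_j-x_j)$, and $U'=1$ if $m=1$.

Conditionally, $U'$ has mean at least $\pi_k^{m-1}$ and variance at most $C/(nh)$. To see the latter, note that pairs of tuples with $a\geq1$ common indices form a proportion $O(n^{-a})$ of all pairs, and that each has covariance $O(h^{-a})$. In the same way, the terms of $U_n(1,h,\bt)$ that avoid $i$ have a sum with mean $1-m/n$ and variance at most $C/(nh)$. The terms that contain $i$ have total absolute mean at most $C/(nh)$. Since $nh\pi_k^{2m}\geq k$, the inequalities of Chebyshev and Markov show that
\begin{equation}\label{good}
U'\geq\pi_k^{m-1}/2\quad\text{and}\quad1/2\leq U_n(1,h,\bt)\leq2
\end{equation}
with conditional probability tending to one. On (\ref{good}), the modulus of (\ref{big}) is at least $\pi_k^m\rho_n(h)\geq k\eps_n\rho_n(h)$.

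Neither (\ref{good}) nor the other terms of $U_n(g,h,\bt)$ involve $\eta_i$. So on (\ref{good}), at least one of the two values of $\eta_i$ gives
\begin{equation}\label{fin}
|U_n(g,h,\bt)|\geq k\eps_n\rho_n(h)\quad\text{and}\quad|\hat m_{n,g}(\bt,h)|\geq k\eps_n\rho_n(h)/2 .
\end{equation}
Let $\Omega_k$ be the event that an index $i$ as above exists and (\ref{fin}) holds. We have shown that $\liminf\PP(\Omega_k)>0$, so $\PP(\limsup\Omega_k)>0$. Each $\Omega_k$ is a symmetric function of the first $n_k$ observations. The Hewitt--Savage law therefore gives $\PP(\limsup\Omega_k)=1$, which is the main assertion.

If $\liminf h_n/a_n'=0$, take $\eps_n=r_n(h_n)/\rho_n(h_n)$. Since $|\log h_n|\leq\log n$ for large $n$, (\ref{ratio}) shows that $\liminf\eps_n=0$. If $\liminf h_n/a_n''=0$, take $\eps_n=1/\rho_n(h_n)$. This proves the last two assertions.

\section{Proof of Theorem \ref{T5}: the exact constant}

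Put $w_n(h)=\sqrt{2|\log h|/(nh)}$. For large $n$ this equals $\sqrt2\,r_n(h)$ on $[\widetilde a_n,b_n]$, and it tends to zero uniformly there. In this section, limits as $n\to\infty$ are almost sure and uniform in $h\in[\widetilde a_n,b_n]$.

\subsection{Kernel averages}

For bounded measurable $\psi:S\to\R$ let
\begin{gather*}
V_n(\psi,h,t)=\frac1n\sum_{i=1}^n\psi(Y_i)K_h(t-X_i),\qquad W_n=V_n-\E V_n,\\
\omega(\psi,t)=\|K\|_2\big(f_X(t)P_t\psi^2\big)^{1/2}.
\end{gather*}
The next lemma is a one--sided version of the laws in \cite{EM00,VVK}. Our assumptions on the kernel and the bandwidths differ from theirs, so we give a proof. It follows their scheme of blocking and Poissonization.

\begin{lem}\label{L5}
For every nondegenerate closed cube $D\subset I$,
\[
\sup_{t\in D}W_n(\psi,h,t)/w_n(h)\longrightarrow\omega:=\sup_{t\in D}\omega(\psi,t).
\]
\end{lem}

\begin{proof}
Let $\phi_{t,h}(x,y)=\psi(y)K((t-x)/h^{1/d})$ and $S_n(\phi)=\sum_{i\leq n}(\phi(X_i,Y_i)-P\phi)$, so that $nhW_n(\psi,h,t)=S_n(\phi_{t,h})$. We use finer blocks than before. Fix $\gamma\in(1,2)$ and put
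\[
n_\ell=\lfloor\gamma^\ell\rfloor,\qquad s=\gamma^{-j},\qquad\lambda=\sqrt{2n_\ell s|\log s|}.
\]
Consider those $(\ell,j)$ for which there are $n\in[n_\ell,n_{\ell+1})$ and $h\in(s/\gamma,s]\cap[\widetilde a_n,b_n]$. For large $\ell$, the ratio $nh\,w_n(h)/\lambda$ then lies between $1/\gamma$ and $\gamma$. Uniformly over these blocks, $s\to0$ and $n_\ell s/|\log s|\to\infty$ as $\ell\to\infty$. The assumption on $b_n$ implies that the largest $s$ occurring with a given $\ell$ decreases faster than every power of $\ell$. Hence
\begin{equation}\label{sd}
\sum_{\ell,j}s^\delta<\infty\quad\text{for every }\delta>0 .
\end{equation}
By the continuity of $\omega(\psi,\cdot)$ and the continuity of dilation in $L_2(\R^d)$, we have uniformly in $t\in D$
\begin{equation}\label{var}
P\phi_{t,s}^2/s\to\omega^2(\psi,t),\qquad P(\phi_{t,h}-\phi_{t,s})^2<\eta_\gamma^2s,
\end{equation}
where $\eta_\gamma\to0$ as $\gamma\downarrow1$.

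\smallskip
\noindent\emph{Upper bound and oscillations.} Fix $a,\tau>0$. There are $O(1/s)$ cubes $A$ of volume $2^ds$ such that each window of volume $s$ centered in $D$ lies in one of them. For each such $A$ consider the functions
\[
\phi=\psi(y)(k-k')(x)\I_A(x),\qquad k\in\K,\quad k'\in\K\cup\{0\},\quad P\phi^2<\tau^2s .
\]
They form a VC--type class with envelope $2\kappa\|\psi\|_\infty\I_A$, whose characteristics do not depend on $A$ or $s$. The class is pointwise measurable because the constraint is a strict inequality. Apply the last assertion of Lemma \ref{L1} with $r=\lfloor an_\ell\rfloor$ and $z=\gamma|\log s|$. Here $\beta=O(\sqrt{n_\ell s})$, so
\[
\beta+\sqrt{2vz}+bz\leq(\tau\sqrt{\gamma a}+o(1))\lambda .
\]
The exceptional probabilities add up over the cubes to $O(s^{\gamma-1})$. By (\ref{sd}), almost surely for large $\ell$, all these functions satisfy
\begin{equation}\label{osc}
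\max_{i\leq an_\ell}|S_i(\phi)|\leq\gamma\tau\sqrt a\,\lambda .
\end{equation}
The same argument applies with $S_{n_\ell+i}-S_{n_\ell}$ in place of $S_i$.

We use (\ref{osc}) three times, with (\ref{var}):
\begin{itemize}
\item for $S_{n_\ell}(\phi_{t,s})$, with $a=1$ and $\tau=\omega+\gamma-1$;
\item for $S_n(\phi_{t,h}-\phi_{t,s})$, with $a=3$ and $\tau=\eta_\gamma$;
\item for $(S_n-S_{n_\ell})(\phi_{t,s})$, with $a=2(\gamma-1)$ and $\tau=\omega+1$.
\end{itemize}
We obtain, almost surely for large $\ell$ and throughout each block,
\begin{equation}\label{up}
\sup_{t\in D}|S_{n_\ell}(\phi_{t,s})|\leq(\omega+\eta_\gamma')\lambda,\qquad
\sup_{t\in D}|S_n(\phi_{t,h})-S_{n_\ell}(\phi_{t,s})|\leq\eta_\gamma'\lambda,
\end{equation}
where $\eta_\gamma'\to0$ as $\gamma\downarrow1$. If $\omega=0$ this suffices.

\smallskip
\noindent\emph{Lower bound.} Let $0<\omega'<\omega''<\omega$. Choose a nondegenerate closed cube $D'\subset D$ on which $\omega(\psi,\cdot)>\omega''$, with $q:=\PP\{X\in D'\}\leq1/2$. Choose at least $c'/s$ points $t$ whose windows of volume $s$ are disjoint and lie in $D'$, where $c'>0$ is fixed. The corresponding sums $S_{n_\ell}(\phi_{t,s})$ depend only on the observations with $X_i\in D'$.

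Write $n=n_\ell$, and let $\Pi(a)$ be a Poisson variable with mean $a$. By Stirling's formula,
\[
\frac{\PP\{\mathrm{Bin}(n,q)=k\}}{\PP\{\Pi(nq)=k\}}=\frac{\PP\{\Pi(n-nq)=n-k\}}{\PP\{\Pi(n)=n\}}\leq C\qquad\text{for all }k .
\]
So the probability of any event determined by these sums is at most $C$ times its probability for a sample of independent size $\Pi(n)$, with the same centering $nP\phi_{t,s}$. For that sample the centered sums $\zeta_t$ are independent, and as $\theta\to0$,
\[
\log\E e^{\theta\zeta_t}=nP(e^{\theta\phi_{t,s}}-1-\theta\phi_{t,s})=\tfrac12\theta^2nP\phi_{t,s}^2\,(1+O(\theta)).
\]
Take $\theta=y(|\log s|/nP\phi_{t,s}^2)^{1/2}$ with $y\in\R$ fixed, which tends to zero. Along any sequence of blocks and points with $\ell\to\infty$, Theorem \ref{A3} applies to $\zeta_t/(nP\phi_{t,s}^2|\log s|)^{1/2}$, with speed $|\log s|$. By (\ref{var}) we get, uniformly,
\[
\PP\{\zeta_t>\omega'\lambda\}\geq s^{(\omega'/\omega'')^2+o(1)} .
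\]
By independence, for some $\delta>0$ and all large $\ell$,
\[
\PP\Big\{\max_tS_{n_\ell}(\phi_{t,s})\leq\omega'\lambda\Big\}\leq C\exp(-s^{-\delta}),
\]
the maximum being over the chosen points. This is summable by (\ref{sd}). Combine the Borel--Cantelli lemma with (\ref{up}), and let $\omega'\uparrow\omega$ and $\gamma\downarrow1$ along sequences.
\end{proof}

\subsection{Elementary functions}

Call $g$ \emph{elementary} if it is a finite linear combination of products $\prod_j\psi_j(y_j)$ of bounded measurable functions. We prove the theorem for $\F=\{g\}$ with $g$ elementary. All error terms below are uniform in $\bt\in I^m$.

Let first $g$ be a single product. By Lemma \ref{L2}, each window contains $O(nh)$ sample points. So $O((nh)^{m-1})$ tuples with a repeated index contribute to $\prod_jV_n(\psi_j,h,t_j)$, each by $O((nh)^{-m})$. Since $n^m/(n)_m=1+O(1/n)$,
\[
U_n(g,h,\bt)=\prod_{j=1}^mV_n(\psi_j,h,t_j)+O\Big(\frac1{nh}\Big),\qquad
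\E U_n(g,h,\bt)=\prod_{j=1}^m\E V_n(\psi_j,h,t_j).
\]
We have $1/(nh)=o(w_n)$ and $\E V_n(\psi_j,h,t_j)\to f_X(t_j)P_{t_j}\psi_j$. Lemma \ref{L5}, applied to $\pm\psi_j$, gives $W_n(\psi_j,h,t_j)=O(w_n)$. Expanding the product, we find
\begin{equation}\label{lin}
\bar U_n(g,h,\bt)=\widetilde f(\bt)\sum_{j=1}^m\frac{W_n(g_{j,\bt},h,t_j)}{f_X(t_j)}+o(w_n).
\end{equation}
By linearity, (\ref{lin}) holds for all elementary $g$, including $g\equiv1$. For such $g$ we also have $\widehat\E\hat m_{n,g}(\bt,h)\to m_g(\bt)$, and $U_n(1,h,\bt)\to\widetilde f(\bt)$. So (\ref{id}) becomes
\begin{equation}\label{lin2}
\hat m_{n,g}(\bt,h)-\widehat\E\hat m_{n,g}(\bt,h)=\sum_{j=1}^mW_n(\chi_{j,\bt},h,t_j)+o(w_n),\qquad
\chi_{j,\bt}=\frac{g_{j,\bt}-m_g(\bt)}{f_X(t_j)} .
\end{equation}
Note that $\Lambda(g,\bt)=\sum_j\omega(\chi_{j,\bt},t_j)$.

Each $\chi_{j,\bt}$ is a linear combination of finitely many fixed bounded functions, with coefficients continuous in $\bt$. Given $\delta>0$, cover $I^m$ by finitely many products $\mathbf D=D_1\times\dots\times D_m$ of small subcubes of $I$, and pick a point $\bt^0$ in each. If the cubes are small enough, Lemma \ref{L5} shows that replacing $\chi_{j,\bt}$ by $\chi_{j,\bt^0}$ changes the sum in (\ref{lin2}) by at most $\delta w_n$ on $\mathbf D$, for large $n$. After this replacement the variables $t_j$ separate. For either choice of sign, Lemma \ref{L5} gives
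\[
\sup_{\bt\in\mathbf D}\frac{\pm\sum_jW_n(\chi_{j,\bt^0},h,t_j)}{w_n(h)}
=\sum_j\sup_{t\in D_j}\frac{W_n(\pm\chi_{j,\bt^0},h,t)}{w_n(h)}
\longrightarrow\sum_j\sup_{t\in D_j}\omega(\chi_{j,\bt^0},t).
\]
By uniform continuity, for small cubes this limit is within $\delta$ of $\sup_{\bt\in\mathbf D}\Lambda(g,\bt)$. Take the maximum over $\mathbf D$ and let $\delta\downarrow0$.

\subsection{Approximation of the class}

Let $\|g\|_*=\sup_{\bx\in J^m}(P_{\bx}g^2)^{1/2}$ and fix $\delta>0$. We claim that there is a finite set $\mathcal E$ of elementary functions such that each $g\in\F$ satisfies $\|g-e_g\|_*\leq3\delta$ for some $e_g\in\mathcal E$.

By (\ref{UI}), choose $u$ with $\|F\I\{F>u\}\|_*\leq\delta$. The family $\{P_{\bx}:\bx\in J^m\}$ is compact in the total variation norm. Take a finite $\delta^2/(4u^2)$--net in it, and let $\nu$ be the sum of its members. By $(F)$, the functions $g^u=g\I\{F\leq u\}$, $g\in\F$, form a totally bounded subset of $L_2(\nu)$. Each of them can be approximated in $L_2(\nu)$ by step functions on measurable rectangles that are bounded by $u$, and such step functions are elementary. So we can choose $e_g$ from a finite set $\mathcal E=\{e_g:g\in\F\}$ with $|e_g|\leq u$ and $\nu(g^u-e_g)^2\leq\delta^2$. Then $P_{\bx}(g^u-e_g)^2\leq2\delta^2$ for all $\bx\in J^m$, and the claim follows.

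Now regard the pairs $(X_i,Y_i)$ as the responses, and consider the countable class
\[
\F_\delta=\{(g-e_g)(\by)\I_{J^m}(\bx):g\in\F\}.
\]
It is of VC--type with envelope $F+u$, and it falls under the same one of the three cases as $\F$. Its parameter $\sigma$ is at most $3\delta$. The indicator has no effect for $\bt\in I^m$, $h\leq b_n$ and large $n$. Apply to $\F_\delta$ the bound (\ref{Rn}), together with (\ref{b1}), (\ref{u3}) or Proposition \ref{P1}. In the bounded case the term $Mr_n^2(h)$ is $o(r_n(h))$. We obtain
\[
\limsup_{n\to\infty}\sup_{\widetilde a_n\leq h\leq b_n}\sup_{g\in\F}\sup_{\bt\in I^m}
\frac{|\hat m_{n,g-e_g}(\bt,h)-\widehat\E\hat m_{n,g-e_g}(\bt,h)|}{w_n(h)}\leq3C_2(C_0+1)\delta\quad\text{a.s.}
\]
It is essential here that $C_0$ and $C_2$ do not depend on the class.

The estimator and its centering are linear in $g$, and the theorem holds for the finite class $\mathcal E$ by the previous subsection. Moreover $\Lambda(\cdot,\bt)$ is a seminorm, so Jensen's inequality gives
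\[
|\Lambda(g,\bt)-\Lambda(e_g,\bt)|\leq3\delta m\|K\|_2\big(\min_If_X\big)^{-1/2},\qquad\bt\in I^m .
\]
Letting $\delta\downarrow0$ along a sequence proves Theorem \ref{T5}.

\appendix
\section{Appendix}

We collect three known results used above. In the first two, $\xi_1,\dots,\xi_r$ are i.i.d.\ with law $Q$, $\HH$ is a pointwise measurable class, and
\[
Z=\Big\|\sum_{i=1}^r(G(\xi_i)-QG)\Big\|_{\HH}.
\]

\subsection{Moment bounds}

\begin{theor}[van der Vaart and Wellner \cite{VW}, Theorem 2.14.1]\label{A1}
If $\HH$ is of VC--type with envelope $H$, then $\E Z\leq C_1(rQH^2)^{1/2}$, where $C_1$ depends only on the characteristics of $\HH$.
\end{theor}

\subsection{Exponential inequalities}

The following form of Talagrand's inequality is also Theorem 12.5 of \cite{BLM}.

\begin{theor}[Bousquet \cite{Bou}]\label{A2}
Suppose that $|G|\leq b$ and $QG^2\leq\tau^2$ for all $G\in\HH$. Then for all $\lambda>0$,
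\[
\log\E e^{\lambda(Z-\E Z)}\leq\frac{r\tau^2+4b\,\E Z}{4b^2}\big(e^{2b\lambda}-1-2b\lambda\big).
\]
\end{theor}

The last result is a special case of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}.

\begin{theor}\label{A3}
Let $\zeta_k$ be real random variables and let $c_k\to\infty$ (the speed). Suppose that $c_k^{-1}\log\E e^{c_ky\zeta_k}\to y^2/2$ for all $y\in\R$. Then $c_k^{-1}\log\PP\{\zeta_k>x\}\to-x^2/2$ for all $x>0$.
\end{theor}

\begin{thebibliography}{99}

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \textit{Concentration Inequalities}. Oxford University Press.

\bibitem{Bou} Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \textit{C. R. Math. Acad. Sci. Paris} \textbf{334}, 495--500.

\bibitem{BN} Bouzebda, S. and Nemouchi, B. (2020). Uniform consistency and uniform in bandwidth consistency for nonparametric regression estimates and conditional $U$--statistics involving functional data. \textit{J. Nonparametr. Stat.} \textbf{32}, 452--509.

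\bibitem{CK} Chen, X. and Kato, K. (2020). Jackknife multiplier bootstrap: finite sample approximations to the $U$--process supremum with applications. \textit{Probab. Theory Related Fields} \textbf{176}, 1097--1163.

\bibitem{dlPG} de la Pe\~na, V. H. and Gin\'e, E. (1999). \textit{Decoupling: From Dependence to Independence}. Springer.

\bibitem{DZ} Dembo, A. and Zeitouni, O. (1998). \textit{Large Deviations Techniques and Applications}, 2nd ed. Springer.

\bibitem{Der} Derumigny, A. (2019). Estimation of a regular conditional functional by conditional $U$--statistics regression. arXiv:1903.10914.

\bibitem{DM08} Dony, J. and Mason, D. M. (2008). Uniform in bandwidth consistency of conditional $U$--statistics. \textit{Bernoulli} \textbf{14}, 1108--1133. arXiv:math/0702696.

\bibitem{EL} Einmahl, U. and Li, D. (2008). Characterization of LIL behavior in Banach space. \textit{Trans. Amer. Math. Soc.} \textbf{360}, 6677--6693.

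\bibitem{EM00} Einmahl, U. and Mason, D. M. (2000). An empirical process approach to the uniform consistency of kernel--type function estimators. \textit{J. Theoret. Probab.} \textbf{13}, 1--37.

\bibitem{EM05} Einmahl, U. and Mason, D. M. (2005). Uniform in bandwidth consistency of kernel--type function estimators. \textit{Ann. Statist.} \textbf{33}, 1380--1403.

\bibitem{Hoef} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\bibitem{Kec} Kechris, A. S. (1995). \textit{Classical Descriptive Set Theory}. Springer.

\bibitem{LKL} Lu, J., Kolar, M. and Liu, H. (2018). Post--regularization inference for time--varying nonparanormal graphical models. \textit{J. Mach. Learn. Res.} \textbf{18}. arXiv:1512.08298.

\bibitem{Stute} Stute, W. (1991). Conditional $U$--statistics. \textit{Ann. Probab.} \textbf{19}, 812--825.

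\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \textit{Weak Convergence and Empirical Processes}. Springer.

\bibitem{VVK} Varron, D. and Van Keilegom, I. (2011). Uniform in bandwidth exact rates for a class of kernel estimators. \textit{Ann. Inst. Statist. Math.} \textbf{63}, 1077--1102. arXiv:1201.5507.

\end{thebibliography}

\end{document}
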